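\documentclass[letterpaper,12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsthm,amsfonts,dsfont}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ass}[thm]{Condition}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\def\qed{\hfill$\blacksquare$\medskip}
\newcommand{\ind}{\mathds{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\weakc}{\stackrel{\mathrm{d}}{\longrightarrow}}
\newcommand{\probc}{\stackrel{\mathrm{P}}{\longrightarrow}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ve}{\mathbf{e}}
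\newcommand{\vE}{\mathbf{E}}
\newcommand{\vX}{\mathbf{X}}
\newcommand{\vCrit}{\mathbf{Crit}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\erdos}{Erd\H{o}s--R\'enyi }
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\pr}{\mathbb{P}}
\DeclareMathOperator{\dis}{dis}
\DeclareMathOperator{\dsc}{dsc}
\DeclareMathOperator{\scl}{scl}
\DeclareMathOperator{\mass}{mass}
\DeclareMathOperator{\crit}{Crit}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\load}{load}
\DeclareMathOperator{\tp}{top}

\begin{document}

\title[Universality at criticality by counting paths]{Universality of the critical Erd\H{o}s--R\'enyi scaling limit: A short proof by counting paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Replace each vertex of a critical multiplicative random graph by a small metric measure space, called a blob. The universality theorem of Bhamidi, Broutin, Sen and Wang states that the maximal components then have the same scaling limit as those of the \erdos random graph. We give a short, self-contained proof. One first moment bound, taken over all paths in the graph, shows that distances through the blobs can be read off a depth-first walk. That walk is a sum of independent processes and converges to Brownian motion with parabolic drift. No scaling limit for random trees or graphs is used as an input. The argument also relaxes the polynomial hypotheses of the original theorem to a single logarithmic one.
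\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Inside the critical window, the largest components of the \erdos random graph on $[n]=\{1,\ldots,n\}$ have order $n^{2/3}$ vertices \cite{Al97} and diameters of order $n^{1/3}$. After rescaling they converge to a sequence $\vCrit(\lambda)$ of random compact metric measure spaces \cite{ABG}. Many other models are known or expected to have this limit.

Bhamidi, Broutin, Sen and Wang \cite{BBSW} gave a general way to prove such statements. One stops the model slightly before the critical window and calls its components \emph{blobs}. The edges added afterwards join the blobs roughly as in a multiplicative random graph. Their universality theorem \cite[Theorem 3.4]{BBSW} says that a critical multiplicative graph of blobs converges to $\vCrit(\lambda)$, with the inner geometry of the blobs affecting only the scale of distances. They apply it to the configuration model and to inhomogeneous random graphs. It has since been applied to percolation on graphons \cite{BBBSW}, and its blob-free case is an input to the scaling limit of critical hypercube percolation \cite{BBN}.

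The proof in \cite{BBSW} conditions on the vertex sets of the components. It then builds on the scaling limit of connected multiplicative graphs from \cite{BSW}, which in turn rests on the theory of $\mathbf p$-trees. The purpose of this paper is to prove the theorem directly.

The idea is as follows. Explore the graph depth first. Along an ancestral line, the distance travelled through the blobs is a sum with one term per vertex, and so is the increase of the exploration walk. When we compute the expected number of paths on which either sum is atypical, the terms become i.i.d. Criticality keeps the expected number of paths of the relevant lengths under control, so Bernstein's inequality shows that no atypical path exists. Thus rescaled distances from the root are uniformly close to twice the reflected walk, and the theorem follows from the convergence of that walk.

\medskip
\noindent{\bf Organization of the paper:}
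Section \ref{sec:prelim} defines the topology, the random graph and the limit. Section \ref{sec:res} states the result and deduces the theorem of \cite{BBSW} from it. Section \ref{sec:disc} compares the proof with earlier work and credits the ideas it borrows. The proof is in Section \ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

Limits are taken as $n\to\infty$, and dependence on $n$ is usually left out of the notation. We write whp for ``with probability tending to one.''

\subsection{GHP convergence}\label{sec:ghp}
Let $(X,d,\mu)$ and $(X',d',\mu')$ be compact metric spaces with finite measures. A \emph{correspondence} is a measurable set $R\subseteq X\times X'$ that projects onto both factors. Its distortion $\dis(R)$ is the supremum of $|d(z,w)-d'(z',w')|$ over $(z,z'),(w,w')\in R$. For a finite measure $\pi$ on $X\times X'$ with marginals $\pi_1,\pi_2$, put $\dsc(\pi)=\|\mu-\pi_1\|+\|\mu'-\pi_2\|$, in total variation norm. As in \cite{ABGM,BBSW}, the Gromov--Hausdorff--Prokhorov distance is
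\[
d_{\mathrm{GHP}}(X,X')=\inf_{R,\pi}\ \max\big\{\dis(R)/2,\ \dsc(\pi),\ \pi(R^c)\big\}.
\]
Sequences of spaces carry the product topology. We write $\scl(\alpha,1)X$ for $(X,\alpha d,\mu)$.

\subsection{Real trees with shortcuts}\label{sec:trees}
A nonnegative function $h$ on an interval defines the pseudometric
\[
d_h(s,t)=h(s)+h(t)-2\inf_{[s\wedge t,\,s\vee t]}h .
\]
Let $g$ be a continuous excursion on $[a,b]$. The real tree $\cT(2g)$ is the quotient of $[a,b]$ by $2d_g$, with the image of Lebesgue measure. Let $\cP\subseteq\bR_+^2$ be locally finite. For each $(t,y)\in\cP$ with $t\in[a,b]$ and $y<g(t)$, identify the points $t$ and
\begin{equation}\label{eqn:tstar}
t^*=\inf\{s\geq t: g(s)\leq y\}
\end{equation}
of this tree. The resulting metric measure space is denoted by $\cG(2g,g,\cP)$.

\subsection{The random graph $\cG(\vx,q)$}\label{sec:graph}
Given positive weights $\vx=(x_i,\,i\in[n])$ and $q>0$, the graph $\cG(\vx,q)$ on $[n]$ contains each edge $\{i,j\}$ independently with probability $1-e^{-qx_ix_j}$. The mass of a component is the sum of its weights, and $\cC_1,\cC_2,\ldots$ are the components in decreasing order of mass. Put $\sigma_r=\sum_i x_i^r$, $x_{\max}=\max_i x_i$ and $x_{\min}=\min_i x_i$. The critical window is described by Aldous's condition \cite{Al97}.

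\begin{ass}\label{ass:aldous}
For some $\lambda\in\bR$,
\[
\sigma_3/\sigma_2^3\to1,\qquad q-1/\sigma_2\to\lambda,\qquad x_{\max}/\sigma_2\to0 .
\]
\end{ass}

Since $\sigma_2\sim\sigma_3/\sigma_2^2\leq x_{\max}/\sigma_2$, this condition gives $\sigma_2\to0$, and then
\begin{equation}\label{eqn:basic}
q\sigma_2=1+O(\sigma_2),\qquad q^2\sigma_2-q\to\lambda,\qquad q^3\sigma_3\to1,\qquad qx_{\max}\to0 .
\end{equation}

\subsection{The scaling limit}\label{sec:limit}
For a standard Brownian motion $B$, let
\[
W(t)=B(t)+\lambda t-t^2/2,\qquad g(t)=W(t)-\inf_{[0,t]}W .
\]
The excursion lengths of $g$ can almost surely be listed as $\gamma_1>\gamma_2>\cdots>0$ \cite{Al97}. Let $\tilde\ve_l$ be a Brownian excursion $\ve_l$ of length $l$ whose law is reweighted in proportion to $\exp(\int_0^l\ve_l)$. Given the lengths, take independent excursions $\tilde\ve_{\gamma_i}$ and independent unit rate Poisson processes $\cP_i$ on $\bR_+^2$. The limit found in \cite{ABG} is
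\[
\vCrit(\lambda)=\big(\crit_i(\lambda);\,i\geq1\big),\qquad
\crit_i(\lambda)=\cG(2\tilde\ve_{\gamma_i},\tilde\ve_{\gamma_i},\cP_i).
\]
We need two known facts about $W$ (see \cite{Al97,ABG}), and recall their proofs.

\begin{lem}\label{lem:BM}
{\upshape(a)} Fix $t>0$. Almost surely, $W$ attains its minimum over $[0,t]$ at a unique point $a(t)\in(0,t)$. Further, if $b(t)$ is the first time after $t$ at which $W$ returns to this minimum value, then $W$ takes smaller values at times arbitrarily soon after $b(t)$.

\noindent{\upshape(b)} Let $g^i$ be the restriction of $g$ to its $i$-th longest excursion interval, and let $\cP$ be a unit rate Poisson process on $\bR_+^2$ independent of $W$. Then $\big(\cG(2g^i,g^i,\cP);\,i\geq1\big)$ has the law of $\vCrit(\lambda)$.
\end{lem}

\noindent{\bf Proof:}
Part (a) holds for $B$. It passes to $W$ because the two laws are equivalent on bounded intervals and $W(t)\to-\infty$.

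For (b), stop both processes at the hitting time $\rho$ of a level $-u<0$, and write $I$ for the running infimum. By the Cameron--Martin formula and integration by parts, the law of the stopped $W$ has density
\[
\exp\Big(-u(\lambda-\rho)-\frac12\int_0^\rho(\lambda-s)^2\,ds+\int_0^\rho I(s)\,ds\Big)\prod_e\exp\Big(\int e\Big)
\]
with respect to that of the stopped $B$. The product is over the excursions $e$ above $I$, and the first factor is a function of the stopped path $I$. Given that path, the excursions of $B$ are independent Brownian excursions on its intervals of constancy, by It\^o's excursion theory \cite[Chapter XII]{RY}. Hence those of $W$ are conditionally independent, with the laws $\tilde\ve_l$. Letting $u\to\infty$, the same is true given all of $I$, which determines the lengths. Finally, $\cP$ restricts to independent Poisson processes above disjoint intervals.
\qed

\section{Results: Universality}\label{sec:res}

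For $i\in[n]$, let $(M_i,d_i,\mu_i)$ be a compact metric space with a probability measure. These are the blobs. Let $\vX=(X_{i,j};\,i,j\in[n])$ be independent junction points, independent of $\cG(\vx,q)$, with $X_{i,j}$ of law $\mu_i$.

On the disjoint union of the blobs, put a link of length one between $X_{i,j}$ and $X_{j,i}$ for each edge $\{i,j\}$ of $\cG(\vx,q)$. The distance between two points is the length of a shortest route between them, where a route may cross links and may move inside $M_i$ at cost $d_i$. The measure is $\sum_i x_i\mu_i$. Let $\bar\cC_i$ be the part of this space made of the blobs of $\cC_i$. Define
\[
\tau=\sum_{i\in[n]}x_i^2\iint d_i\,d\mu_i\,d\mu_i,\qquad
\diam_{\max}=\max_{i\in[n]}\diam(M_i),\qquad
\alpha=\frac{\sigma_2^2}{\sigma_2+\tau}.
\]

\begin{ass}\label{ass:log}
$\displaystyle\Big(\frac{x_{\max}}{\sigma_2}+\alpha\,\diam_{\max}\Big)\log\frac{\sigma_1}{\sigma_2}\to0$.
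\end{ass}

\begin{thm}\label{thm:main}
If Conditions \ref{ass:aldous} and \ref{ass:log} hold, then
\begin{equation}\label{eqn:main}
\big(\scl(\alpha,1)\,\bar\cC_i;\ i\geq1\big)\weakc\vCrit(\lambda).
\end{equation}
\end{thm}

\begin{cor}[{\cite[Theorem 3.4]{BBSW}}]\label{cor:BBSW}
The convergence \eqref{eqn:main} holds if Condition \ref{ass:aldous} is satisfied and, for some $\eta_0,r_0>0$,
\[
\frac{x_{\max}}{\sigma_2^{3/2+\eta_0}}\to0,\qquad
\frac{\sigma_2^{r_0}}{x_{\min}}\to0,\qquad
\frac{\diam_{\max}\,\sigma_2^{3/2-\eta_0}}{\sigma_2+\tau}\to0 .
\]
\end{cor}

\noindent{\bf Proof:}
The first factor in Condition \ref{ass:log} is $o(\sigma_2^{1/2+\eta_0})$. Since $\sigma_1/\sigma_2\leq1/x_{\min}$, the second is at most $r_0\log(1/\sigma_2)$ for large $n$.
\qed

The statement in \cite{BBSW} also assumes $\sigma_2x_{\max}\diam_{\max}/\tau\to0$, which we do not need. Taking each blob to be a point gives $\alpha=\sigma_2$ and recovers \cite[Theorem 3.2]{BBSW}.

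\section{Discussion}\label{sec:disc}

\subsection{Earlier proofs}
The proof in \cite{BBSW} represents each component, given its vertex set, as a tilted $\mathbf p$-tree with extra edges. From \cite{BSW} it takes the scaling limit of this object, a second moment bound for the tilt, and an averaging lemma for size-biased orders. It also uses Aldous's theorem on component masses \cite{Al97} and the birthday construction of $\mathbf p$-trees \cite{CP}. The theorem appears again, in the same two-stage form, in \cite{BBBSW}.

Without blobs, Broutin, Duquesne and Wang \cite{BDW1,BDW2} give another route, which covers non-Brownian limits as well. They embed the graph in a Galton--Watson forest and use limit theorems for height processes. We claim no novelty for the blob-free case of Theorem \ref{thm:main}.

The proof below needs none of these results. Beyond Section \ref{sec:limit}, it uses only Bernstein's inequality, the martingale functional central limit theorem and Skorokhod's representation theorem. We do not revisit the applications in \cite{BBSW}. They require separate estimates for each model in the barely subcritical regime, and Corollary \ref{cor:BBSW} can be used in them without change.

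\subsection{Sources of the ideas}
The exploration in Section \ref{sec:explore}, with its Poisson description of surplus edges, is the last-in-first-out queue of \cite[Theorem 2.1]{BDW1}. We rederive it from clocks on the edges, in the manner of \cite{Al97}, because we need the walk to be expressed through edge variables. The same walk is studied in \cite{Li,MR}, and its convergence is known.

Comparing heights with a depth-first walk by concentration along ancestral lines is an idea of Marckert and Mokkadem \cite{MM}; see \cite{AMP} for $\mathbf p$-trees. Averaging blob distances along a path is the mechanism identified in \cite{BBSW}. Counting paths is a standard way to bound susceptibilities \cite{JR}, and it is used to compare graphs of subcritical clusters in \cite{BBN}. Our final step follows the treatment of excursions in \cite[Lemma 7]{Al97} and of shortcuts in \cite[Lemma 4.2]{ABGM}.

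The simplification comes from Lemma \ref{lem:paths}. It treats the blob distances and the walk together, for all paths of the unconditioned graph. There is then no tilt to remove and no separate tightness argument.

\section{Proofs: Universality}\label{sec:proofs}

Section \ref{sec:explore} encodes the graph by a walk and a Poisson process, and Section \ref{sec:walk} finds the limit of the walk. Section \ref{sec:dist} contains the path count. Section \ref{sec:final} puts these together. Throughout, Conditions \ref{ass:aldous} and \ref{ass:log} are in force, and
\[
\Delta:=qx_{\max}+\alpha(1+\diam_{\max}).
\]
We have $\alpha\leq\sigma_2=O(x_{\max}/\sigma_2)$ and $\sigma_1/\sigma_2\geq1/x_{\max}\to\infty$. Therefore
\begin{equation}\label{eqn:Delta}
\Delta\to0\qquad\text{and}\qquad\Delta\log(\sigma_1/\sigma_2)\to0 .
\end{equation}

\subsection{Depth-first exploration}\label{sec:explore}
Introduce an auxiliary vertex $0$ with $x_0=\infty$. Let $\zeta_{ij}=\zeta_{ji}$, $0\leq i<j\leq n$, be independent rate one exponentials, independent of $\vX$. Construct $\cG(\vx,q)$ by joining $i,j\in[n]$ when $\zeta_{ij}\leq qx_ix_j$. For $j\in[n]$ and $i\neq j$, put $\xi_{ij}=\zeta_{ij}/(qx_j)$. Then $\xi_{ij}$ is exponential with rate $qx_j$, and $i,j\in[n]$ are adjacent if and only if $\xi_{ij}\leq x_i$.

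Each vertex $i$ has a clock $c_i(t)$ that starts at zero. We keep a stack, which initially holds only the discovered vertex $0$. The clock of the top vertex runs at unit speed, and all other clocks stand still. While $i$ is on top, two things can happen.
\begin{itemize}
\item If $c_i$ reaches $\xi_{ij}$ for an undiscovered $j$, then $j$ is \emph{discovered}. It becomes a child of $i$ and is placed on top of the stack.
\item If $c_i$ reaches $x_i$, then $i$ is removed.
\end{itemize}
Let $E_j$ be the discovery time of $j$, and let $\tp(t)$ be the top vertex at time $t$. Deleting $0$ from the family tree leaves a forest $F\subseteq\cG(\vx,q)$. The stack always consists of the top vertex and its ancestors, and each $j\in[n]$ is on top for total time $x_j$. The vector $\vE=(E_j,\,j\in[n])$ determines the whole evolution of the stack and the clocks, and hence $F$.

\begin{lem}\label{lem:law}
The $E_j$ are independent exponentials with rates $qx_j$. Given $\vE$, the pairs $i,j\in[n]$ with $E_i<E_j$ and $\{i,j\}\notin F$ are edges independently, with probabilities
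\begin{equation}\label{eqn:surplus}
1-\exp\big(-qx_j(x_i-c_i(E_j))\big).
\end{equation}
\end{lem}

\noindent{\bf Proof:}
Run the stack with prescribed discovery times $t_1,\ldots,t_n$, outside a null set. This gives parents $p(j)\in\{0,\ldots,n\}$ and readings $c_{ij}=c_i(t_j)$. We have $\vE=(t_1,\ldots,t_n)$ exactly when, for every $j$,
\[
\xi_{p(j)j}=c_{p(j)j},\qquad w_{ij}:=\xi_{ij}-c_{ij}>0\ \text{ for every $i\neq p(j)$ discovered before $j$}.
\]
Each variable $\zeta$ occurs once in these conditions. One clock runs at a time, so $\sum_ic_{ij}=t_j$. The terms of this sum other than $c_{p(j)j}$ depend locally only on earlier discovery times. So the map $(t_j)\mapsto(c_{p(j)j})$ is locally triangular, with Jacobian one. The joint density of $\vE$ and the $w_{ij}$ is therefore
\[
\prod_j\Big(qx_je^{-qx_jt_j}\prod_iqx_je^{-qx_jw_{ij}}\Big).
\]
To finish, note that $\{i,j\}$ is an edge if and only if $w_{ij}\leq x_i-c_{ij}$.
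\qed

The probability \eqref{eqn:surplus} vanishes unless $i$ is an ancestor of $j$. Thus the trees of $F$ span the components of $\cG(\vx,q)$. Each component is explored during a \emph{busy period}, meaning a maximal interval on which $\tp(t)\neq0$, and the length of this interval is its mass. Define
\[
W_n(t)=q\Big(\sum_jx_j\ind\{E_j\leq t\}-t\Big),\qquad
g_n(t)=q\sum_{j\in[n]:\,E_j\leq t}\big(x_j-c_j(t)\big).
\]
Then $g_n=W_n+qc_0\geq0$, and $c_0$ increases only when $g_n=0$. Hence
\begin{equation}\label{eqn:reflect}
g_n(t)=W_n(t)-\inf_{[0,t]}W_n ,
\end{equation}
and the busy periods are the excursion intervals of $g_n$.

For $i\in[n]$, let $L_i=g_n(E_i-)$. The clocks below $i$ stand still as long as $i$ is on the stack. Consequently
\begin{gather}
g_n\geq L_i\ \text{ while $i$ is on the stack},\qquad g_n\leq L_i+\Delta\ \text{ while $i$ is on top},\label{eqn:level}\\
L_j=L_i+q(x_i-\xi_{ij})\ \text{ if $j$ is a child of $i$}.\label{eqn:child}
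\end{gather}

For the same reason, the intervals $[L_i,\,L_i+q(x_i-c_i(t)))$, for $i\neq0$ on the stack at time $t$, partition $[0,g_n(t))$. So the region below the graph of $g_n$ is partitioned into the sets
\[
A_{ij}=\big\{(t,y):\ \tp(t)=j,\ i\text{ is on the stack at time }t,\ L_i\leq y<L_i+q(x_i-c_i(t))\big\}.
\]
If $i$ is a strict ancestor of $j$, then $A_{ij}$ has area $qx_j(x_i-c_i(E_j))$. Comparing with \eqref{eqn:surplus} gives the following construction.

\begin{cor}\label{cor:poisson}
Let $\cP$ be a unit rate Poisson process on $\bR_+^2$, independent of $(\vE,\vX)$. Add the edge $\{i,j\}$ to $F$ for each point of $\cP$ in $A_{ij}$, ignoring loops and repeated edges. Jointly with $(\vE,\vX)$, the resulting graph has the law of $\cG(\vx,q)$.
\end{cor}

\subsection{Convergence of the walk}\label{sec:walk}

\begin{lem}\label{lem:walk}
{\upshape(a)} $W_n\weakc W$ in the Skorokhod topology on $[0,\infty)$.

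\noindent{\upshape(b)} For $\eps>0$ and $T>2|\lambda|$,
\[
\limsup_n\pr\big(\text{a component of mass $>\eps$ has its root discovered after time }T\big)\leq\frac{2}{T\eps^2}.
\]
\end{lem}

\noindent{\bf Proof:}
(a) Let $S(t)=\sum_jx_j^2\ind\{E_j>t\}$ and $D(t)=q^2(\sigma_2-S(t))$. By \eqref{eqn:basic},
\[
\E D(t)=q^2\sum_jx_j^2(1-e^{-qx_jt})\to t,\qquad
\operatorname{Var}D(t)\leq(qx_{\max})^2\E D(t)\to0 .
\]
Since $D$ is nondecreasing, it follows that
\begin{equation}\label{eqn:drift}
q^2S(t)-q\probc\lambda-t,\qquad\text{uniformly on bounded intervals}.
\end{equation}
The process $W_n(t)-\int_0^t(q^2S(u)-q)\,du$ is a martingale with jumps at most $qx_{\max}\to0$. Its predictable quadratic variation is
\[
\int_0^tq^3\sum_jx_j^3\ind\{E_j>u\}\,du .
\]
The integrand lies between $q^3\sigma_3-qx_{\max}D(t)$ and $q^3\sigma_3$, so the integral tends to $t$ in probability. By the martingale functional central limit theorem \cite[Theorem 7.1.4]{EK}, the martingale converges to $B$. Together with \eqref{eqn:drift}, this proves (a).

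(b) The components whose roots are discovered after $T$ make up the set $U$ of vertices that are undiscovered at the first time $t\geq T$ with $\tp(t)=0$. Up to that time the exploration has not examined $\zeta_{ij}$ for $i,j\in U$. So, given $U$, these variables are still independent exponentials. Let $S_U=\sum_{j\in U}x_j^2\leq S(T)$. Summing over the paths that could join two vertices,
\[
\E\Big[\sum_{\cC\subseteq U}\mass(\cC)^2\,\Big|\,U\Big]
\leq\sum_{k\geq0}\ \sum_{v_0,\ldots,v_k\in U}x_{v_0}x_{v_k}\prod_{\ell=0}^{k-1}qx_{v_\ell}x_{v_{\ell+1}}
=\sum_{k\geq0}q^kS_U^{k+1}.
\]
By \eqref{eqn:drift}, whp $q(1-qS_U)\geq T/2$, and then the last sum is at most $2/T$. Markov's inequality gives (b).
\qed

\subsection{Distances in the spanning forest}\label{sec:dist}
A \emph{path} is a sequence $\vv=(v_0,\ldots,v_k)$ of distinct vertices in which consecutive ones are adjacent in $\cG(\vx,q)$. We attach to it two sums over its interior vertices:
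\[
\len(\vv)=\alpha\sum_{\ell=1}^{k-1}\Big(1+d_{v_\ell}\big(X_{v_\ell,v_{\ell-1}},X_{v_\ell,v_{\ell+1}}\big)\Big),\qquad
\load(\vv)=2q\sum_{\ell=1}^{k-1}\big(x_{v_\ell}-\xi_{v_\ell v_{\ell+1}}\big).
\]
Empty sums are zero.

\begin{lem}\label{lem:paths}
Fix $K,\eps>0$. Whp, every path $\vv$ with $k\leq K/\sigma_2$ edges satisfies
\[
|\len(\vv)-k\sigma_2|\leq\eps\qquad\text{and}\qquad|\load(\vv)-k\sigma_2|\leq\eps .
\]
\end{lem}

\noindent{\bf Proof:}
Fix $1\leq k\leq K/\sigma_2$, and call a path with $k$ edges \emph{bad} if it violates either inequality. For $j_1,\ldots,j_{k-1}\in[n]$, not necessarily distinct, consider
\begin{equation}\label{eqn:sums}
\sum_{\ell=1}^{k-1}\alpha\big(1+d_{j_\ell}(Y_\ell,Y_\ell')\big)\qquad\text{and}\qquad\sum_{\ell=1}^{k-1}2qx_{j_\ell}V_\ell ,
\end{equation}
where $Y_\ell,Y'_\ell$ have law $\mu_{j_\ell}$, $V_\ell$ is uniform on $[0,1]$, and all are independent. Let $f(j_1,\ldots,j_{k-1})$ be the probability that one of these sums differs from $k\sigma_2$ by more than $\eps$.

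Take distinct $v_0,\ldots,v_k$. They form a path exactly when $\xi_{v_\ell v_{\ell+1}}\leq x_{v_\ell}$ for $0\leq\ell<k$. These $k$ variables and the junction points in $\len(\vv)$ are independent. The density of $\xi_{v_\ell v_{\ell+1}}$ is at most $qx_{v_{\ell+1}}$, so on $[0,x_{v_\ell}]$ its law is at most $qx_{v_\ell}x_{v_{\ell+1}}$ times the uniform law. Hence
\[
\pr(\vv\text{ is a bad path})\leq q^k\,x_{v_0}x_{v_k}\,x_{v_1}^2\cdots x_{v_{k-1}}^2\,f(v_1,\ldots,v_{k-1}).
\]
Summing the right side over all sequences in $[n]^{k+1}$ gives
\begin{equation}\label{eqn:count}
\E\big[\text{number of bad paths with $k$ edges}\big]\leq q\sigma_1^2\,(q\sigma_2)^{k-1}\,\E f(J_1,\ldots,J_{k-1}),
\end{equation}
where the $J_\ell$ are i.i.d.\ with $\pr(J_\ell=j)=x_j^2/\sigma_2$.

With $j_\ell=J_\ell$, each sum in \eqref{eqn:sums} has i.i.d.\ terms in $[0,2\Delta]$. The terms have respective means
\[
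\alpha(1+\tau/\sigma_2)=\sigma_2\qquad\text{and}\qquad q\sigma_3/\sigma_2=(1+o(1))\sigma_2 .
\]
So for large $n$, uniformly in $k$, each sum has mean within $\eps/2$ of $k\sigma_2$ and variance at most $4K\Delta$. Bernstein's inequality \cite[Section 2.8]{BLM} says that a sum of independent $[0,b]$-valued variables with variance at most $v$ deviates from its mean by more than $s$ with probability at most $2\exp(-s^2/(2v+2bs/3))$. Thus
\[
\E f(J_1,\ldots,J_{k-1})\leq4e^{-c/\Delta}\qquad\text{for some }c=c(K,\eps)>0 .
\]
By \eqref{eqn:basic}, $(q\sigma_2)^{k-1}=O(1)$ uniformly in $k\leq K/\sigma_2$, and $q\sim1/\sigma_2$. Summing \eqref{eqn:count} over $k$, the expected number of bad paths is
\[
O\big((\sigma_1/\sigma_2)^2e^{-c/\Delta}\big),
\]
which tends to zero by \eqref{eqn:Delta}.
\qed

Let $d_F$ be the distance on the blobs obtained by using only the links that come from $F$. For $T>0$, define
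\[
\theta_n(T)=\sup\big|\alpha\,d_F(z,z')-2d_{g_n}(E_i,E_j)\big| .
\]
The supremum is over $i,j$ in the same tree of $F$ with $E_i,E_j\leq T$, and over $z\in M_i$, $z'\in M_j$.

\begin{prop}\label{prop:dist}
For every $T>0$, $\theta_n(T)\probc0$.
\end{prop}

\noindent{\bf Proof:}
Fix $K>1$ and $\eps\in(0,1/2)$. Suppose that $2\sup_{[0,T]}g_n\leq K-1$ and that the conclusion of Lemma \ref{lem:paths} holds. By \eqref{eqn:reflect} and Lemma \ref{lem:walk}(a), the probability of this is as close to one as we like when $K$, and then $n$, are large.

Let $\vv=(v_0,\ldots,v_k)$ be a path in which each vertex is the parent of the next, with $E_{v_k}\leq T$. By \eqref{eqn:child},
\[
0\leq2(L_{v_k}-L_{v_0})-\load(\vv)\leq2\Delta .
\]
In particular $\load(\vv)\leq K-1$. This forces $k\leq K/\sigma_2$ for large $n$: otherwise the first $\lfloor K/\sigma_2\rfloor$ edges alone would have load at least $K-\sigma_2-\eps>K-1$. So Lemma \ref{lem:paths} applies to $\vv$, and
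\begin{equation}\label{eqn:branch}
\big|\len(\vv)-2(L_{v_k}-L_{v_0})\big|\leq2\eps+2\Delta .
\end{equation}

Now take $i,j,z,z'$ as in the definition of $\theta_n(T)$. Let $m$ be the most recent common ancestor of $i$ and $j$, and let $\vv,\vv'$ be the paths in $F$ from $m$ to $i$ and to $j$. The sum $\len(\vv)+\len(\vv')$ accounts for the route from $z$ to $z'$, except for at most two links and the parts inside $M_i$, $M_j$ and $M_m$. Hence
\begin{equation}\label{eqn:route}
\big|\alpha\,d_F(z,z')-\len(\vv)-\len(\vv')\big|\leq3\Delta .
\end{equation}
Between times $E_i$ and $E_j$, the vertex $m$ stays on the stack and is on top at some moment. By \eqref{eqn:level}, the infimum of $g_n$ over this interval lies in $[L_m,L_m+\Delta]$, and
\begin{equation}\label{eqn:mrca}
\big|d_{g_n}(E_i,E_j)-(L_i+L_j-2L_m)\big|\leq2\Delta .
\end{equation}
Combining \eqref{eqn:branch}, \eqref{eqn:route} and \eqref{eqn:mrca} gives $\theta_n(T)\leq4\eps+11\Delta$. As $\eps$ is arbitrary, the proposition follows.
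\qed

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:final}
Both $W_n$ and $\theta_n$ are functions of $(\vE,\vX)$. By Lemma \ref{lem:walk}(a), Proposition \ref{prop:dist} and Skorokhod's representation theorem, we may realize the pairs $(\vE,\vX)$ for all $n$ on one probability space so that, almost surely,
\[
W_n\to W\ \text{ locally uniformly},\qquad\theta_n(T)\to0\ \text{ for every }T\in\bN .
\]
By \eqref{eqn:reflect}, $g_n\to g$ locally uniformly as well. Take one Poisson process $\cP$, independent of all this, and use it to build every graph as in Corollary \ref{cor:poisson}. By Lemma \ref{lem:BM}(b), it is enough to show that for each $i$,
\begin{equation}\label{eqn:goal}
d_{\mathrm{GHP}}\big(\scl(\alpha,1)\,\bar\cC_i,\ \cG(2g^i,g^i,\cP)\big)\probc0 .
\end{equation}

\medskip
\noindent{\bf Locating the maximal components:}
Fix a rational $t>0$. Almost surely $g(t)>0$, so for large $n$ the time $t$ lies in a busy period $[a_n(t),b_n(t))$. By \eqref{eqn:reflect}, $W_n(a_n(t)-)=\inf_{[0,t]}W_n$, and $b_n(t)$ is the first time after $t$ at which $W_n$ is at or below this value. Lemma \ref{lem:BM}(a) and uniform convergence therefore give
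\begin{equation}\label{eqn:ends}
a_n(t)\to a(t),\qquad b_n(t)\to b(t),
\end{equation}
where $(a(t),b(t))$ is the excursion interval of $g$ containing $t$.

Choose a rational time in the $i$-th longest excursion interval of $g$. Let $\cC'_i$ be the component being explored at that time. By \eqref{eqn:ends}, $\mass(\cC_i')\to\gamma_i$. We claim that $\cC'_i=\cC_i$ whp.

Fix $N\in\bN$, a rational $\eps>0$, and $T>2|\lambda|$. If a component of mass greater than $\eps$ has its root discovered by time $T$, then its busy period contains one of the finitely many multiples of $\eps$ in $(0,T+\eps]$. Apply \eqref{eqn:ends} at each such time. Either the component explored at that time is eventually one of $\cC'_1,\ldots,\cC'_N$, or its mass tends to a limit at most $\gamma_{N+1}<\gamma_N$. The components with later roots are handled by Lemma \ref{lem:walk}(b). Thus
\[
\limsup_n\pr\big(\cC'_i\neq\cC_i\text{ for some }i\leq N\big)\leq\pr(\gamma_N\leq\eps)+\frac{2}{T\eps^2}.
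\]
Letting $T\to\infty$ and then $\eps\to0$ proves the claim. It remains to prove \eqref{eqn:goal} with $\cC_i'$ in place of $\cC_i$, and we show that this holds almost surely.

\medskip
\noindent{\bf Comparing the spaces:}
Fix $i$. Let $[a,b]$ be the domain of $g^i$, and let $[a_n,b_n)$ be the busy period of $\cC'_i$, so that $a_n\to a$ and $b_n\to b$. Fix an integer $T>b$. Below, $u$ and $v$ are vertices of $\cC'_i$, and all $o(1)$ terms are uniform. On $[0,T]^2$ we have $d_{g_n}=d_g+o(1)$. So $\theta_n(T)\to0$ and \eqref{eqn:level} give, respectively,
\begin{gather}
\alpha\,d_F(z,z')=2d_g(E_u,E_v)+o(1)\quad\text{for }z\in M_u,\ z'\in M_v,\label{eqn:iso}\\
d_g(E_v,t)=o(1)\quad\text{if }\tp(t)=v .\label{eqn:top}
\end{gather}

Almost surely, no point of $\cP$ lies on the graph of $g$ or has first coordinate $a$ or $b$. Hence, for large $n$, the points of $\cP$ below $g_n$ over $[a_n,b_n)$ are exactly those below $g$ over $[a,b]$. Let $s<\infty$ be their number.

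Let $(t,y)$ be one of them, and say it lies in $A_{uv}$. In the graph it adds a link between $X_{v,u}$ and $X_{u,v}$. (If this is a loop or a repeated link, it changes no distance.) In the limit it identifies $t$ with the time $t^*$ of \eqref{eqn:tstar}. Here $\tp(t)=v$, so \eqref{eqn:top} applies to $v$ and $t$. Also $L_u\leq y\leq L_u+\Delta$. By \eqref{eqn:level}, $g_n(E_u)\leq y+\Delta$ and $g_n\geq y-\Delta$ on $[E_u,t]$. Since $g\geq y$ on $[t,t^*]$ and $g(t^*)=y$, we obtain
\begin{equation}\label{eqn:other}
d_g(E_u,t^*)=o(1).
\end{equation}

For a sequence $\eps_n\to0$, let
\[
R_n=\bigcup_{v\in\cC'_i}M_v\times\big\{t\in[a,b]:\ d_g(E_v,t)\leq\eps_n\big\}.
\]
By \eqref{eqn:top}, \eqref{eqn:other} and the uniform continuity of $g$ on $[0,T]$, we can let $\eps_n$ decrease so slowly that the following hold for large $n$.
\begin{enumerate}
\item[(i)] $R_n$ contains $M_{\tp(t)}\times\{t\}$ for every $t\in[a,b]\cap[a_n,b_n)$.
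\item[(ii)] $R_n$ is a correspondence between the blobs of $\cC'_i$ and $[a,b]$.
\item[(iii)] $R_n$ contains $(X_{v,u},t)$ and $(X_{u,v},t^*)$ for each of the $s$ points above.
\end{enumerate}
By \eqref{eqn:iso} and the triangle inequality for $d_g$, the distortion $\delta_n$ of $R_n$ with respect to $\alpha d_F$ and $2d_g$ tends to zero.

Now add the $s$ links, of rescaled length $\alpha$, on one side, and make the $s$ identifications on the other. In either space, a shortest route need not use any shortcut twice, so it consists of at most $s$ shortcuts and at most $s+1$ legs measured in the old distance. By (iii) it can be copied to the other space leg by leg. The distortion of $R_n$ for the new distances is thus at most $(s+1)\delta_n+s\alpha\to0$.

Finally, let $\pi_n$ be the measure on pairs $(z,t)$ given by
\[
\pi_n(dz,dt)=\mu_{\tp(t)}(dz)\,\ind\big\{t\in[a,b]\cap[a_n,b_n)\big\}\,dt .
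\]
By (i), $\pi_n(R_n^c)=0$. Each $v$ is on top for total time $x_v$, so $\int_{a_n}^{b_n}\mu_{\tp(t)}\,dt=\sum_{v\in\cC'_i}x_v\mu_v$. Hence $\dsc(\pi_n)\leq|a_n-a|+|b_n-b|\to0$. Projecting $R_n$ and $\pi_n$ from $[a,b]$ to its quotient $\cG(2g^i,g^i,\cP)$ proves \eqref{eqn:goal}, and with it Theorem \ref{thm:main}.
\qed

\begin{thebibliography}{99}

\bibitem{ABG} L.~Addario-Berry, N.~Broutin and C.~Goldschmidt, \emph{The continuum limit of critical random graphs}, Probab. Theory Related Fields \textbf{152} (2012), 367--406.

\bibitem{ABGM} L.~Addario-Berry, N.~Broutin, C.~Goldschmidt and G.~Miermont, \emph{The scaling limit of the minimum spanning tree of the complete graph}, Ann. Probab. \textbf{45} (2017), 3075--3144.

\bibitem{Al97} D.~Aldous, \emph{Brownian excursions, critical random graphs and the multiplicative coalescent}, Ann. Probab. \textbf{25} (1997), 812--854.

\bibitem{AMP} D.~Aldous, G.~Miermont and J.~Pitman, \emph{The exploration process of inhomogeneous continuum random trees, and an extension of Jeulin's local time identity}, Probab. Theory Related Fields \textbf{129} (2004), 182--218.

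\bibitem{BBBSW} J.~Baslingker, S.~Bhamidi, N.~Broutin, S.~Sen and X.~Wang, \emph{Scaling limits and universality: Critical percolation on weighted graphs converging to an $L^3$ graphon}, arXiv:2303.10082.

\bibitem{BBSW} S.~Bhamidi, N.~Broutin, S.~Sen and X.~Wang, \emph{Scaling limits of random graph models at criticality: Universality and the basin of attraction of the Erd\H{o}s--R\'enyi random graph}, arXiv:1411.3417.

\bibitem{BSW} S.~Bhamidi, S.~Sen and X.~Wang, \emph{Continuum limit of critical inhomogeneous random graphs}, Probab. Theory Related Fields \textbf{169} (2017), 565--641.

\bibitem{BBN} A.~Blanc-Renaudie, N.~Broutin and A.~Nachmias, \emph{The scaling limit of critical hypercube percolation}, arXiv:2401.16365.

\bibitem{BLM} S.~Boucheron, G.~Lugosi and P.~Massart, \emph{Concentration inequalities}, Oxford University Press, 2013.

\bibitem{BDW1} N.~Broutin, T.~Duquesne and M.~Wang, \emph{Limits of multiplicative inhomogeneous random graphs and L\'evy trees: The continuum graphs}, arXiv:1804.05871.

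\bibitem{BDW2} N.~Broutin, T.~Duquesne and M.~Wang, \emph{Limits of multiplicative inhomogeneous random graphs and L\'evy trees: Limit theorems}, arXiv:2002.02769.

\bibitem{CP} M.~Camarri and J.~Pitman, \emph{Limit distributions and random trees derived from the birthday problem with unequal probabilities}, Electron. J. Probab. \textbf{5} (2000), no.~2.

\bibitem{EK} S.~N.~Ethier and T.~G.~Kurtz, \emph{Markov processes: Characterization and convergence}, Wiley, 1986.

\bibitem{JR} S.~Janson and O.~Riordan, \emph{Susceptibility in inhomogeneous random graphs}, Electron. J. Combin. \textbf{19} (2012), P31.

\bibitem{Li} V.~Limic, \emph{The eternal multiplicative coalescent encoding via excursions of L\'evy-type processes}, Bernoulli \textbf{25} (2019), 2479--2507.

\bibitem{MM} J.-F.~Marckert and A.~Mokkadem, \emph{The depth first processes of Galton--Watson trees converge to the same Brownian excursion}, Ann. Probab. \textbf{31} (2003), 1655--1678.

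\bibitem{MR} J.~B.~Martin and B.~R\'ath, \emph{Rigid representations of the multiplicative coalescent with linear deletion}, Electron. J. Probab. \textbf{22} (2017), no.~83.

\bibitem{RY} D.~Revuz and M.~Yor, \emph{Continuous martingales and Brownian motion}, 3rd ed., Springer, 1999.

\end{thebibliography}

\end{document}
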